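\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Fpbar}{\overline{\mathbf F}_p}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Nef vector bundles on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

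\begin{document}

\begin{abstract}
Nef line bundles on toric varieties are globally generated, and the nefness of an equivariant vector bundle can be tested on finitely many curves. We show that nef equivariant vector bundles nevertheless need not be semiample, which settles a question left open by Hering, Musta\c t\u a, and Payne. Counterexamples exist on every smooth projective toric variety of dimension at least two, over every algebraically closed field, including the algebraic closure of a finite field. They yield nef and big toric vector bundles whose section rings are not finitely generated, and faces of Mori cones that cannot be contracted even among algebraic spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Nefness and semiampleness}
Let $X$ be a projective toric variety over an algebraically closed field $k$. A \emph{toric vector bundle} on $X$ is a vector bundle $\Ecal$ that is equivariant for the torus. We write $\PP(\Ecal)$ for the space of one-dimensional quotients of $\Ecal$, and we call $\Ecal$ nef, big, or semiample when $\OO_{\PP(\Ecal)}(1)$ has that property.

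Hering, Musta\c t\u a, and Payne proved that $\Ecal$ is nef as soon as it is nef on the invariant curves, and that it then has, for each point of $X$, a section not vanishing at that point \cite{HMP}. Their work leaves open whether $\Ecal$ must be semiample, as it is in rank one. Our first result decides this question for every smooth $X$.

\begin{theorem} \label{thm:A}
Let $X$ be a smooth projective toric variety over an algebraically closed field. All nef toric vector bundles on $X$ are semiample if and only if $\dim X \leq 1$.
\end{theorem}

One implication is clear, since nef vector bundles on $\PP^1$ are globally generated. For the other we prove something stronger. A semiample line bundle defines a morphism that contracts exactly the curves on which it has degree zero. In our examples there is no such morphism, projective or not.

\begin{theorem} \label{thm:B}
Let $X$ be a smooth projective toric variety of dimension at least two over an algebraically closed field. There is a nef toric vector bundle $\Ecal$ on $X$ with the following property. Any morphism from $\PP(\Ecal)$ to a separated algebraic space of finite type that contracts all curves of degree zero with respect to $\OO_{\PP(\Ecal)}(1)$ also contracts a line in a fiber of $\PP(\Ecal) \to X$.
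\end{theorem}

The proof is completed in Section~\ref{sec:proof}. Adding an ample summand turns the failure of semiampleness into a failure of finite generation.

\begin{corollary} \label{cor:C}
On every $X$ as in Theorem~\ref{thm:B} there is a nef and big toric vector bundle $\Fcal$ such that the ring $\bigoplus_{m \geq 0} H^0(X, \Sym^m \Fcal)$ is not finitely generated.
\end{corollary}

\subsection{The role of the characteristic}
The easiest nef bundles to write down are extensions of globally generated ones. In characteristic zero, one such extension is already a counterexample on $\PP^2$, and it has the least possible rank, namely three (Example~\ref{ex:three}). In positive characteristic, every vector bundle that is an iterated extension of globally generated sheaves is semiample (Proposition~\ref{prop:charp}).

Another usual source of nef line bundles that are not semiample is a non-torsion line bundle of degree zero on a smooth curve. There are none of these over $\Fpbar$, and over no field can one be pulled back from a nef toric vector bundle (Proposition~\ref{prop:nonvanishing}). Theorem~\ref{thm:B} therefore needs a different mechanism. The one we use does not depend on the field.

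\subsection{History}
Toric vector bundles were classified by Klyachko in terms of filtered vector spaces \cite{Klyachko}, and Perling extended the description to equivariant sheaves, using graded modules \cite{Perling}. The systematic study of their positivity began with \cite{HMP}, whose last section asks how much of the theory of toric line bundles survives in higher rank.

In rank two, $\PP(\Ecal)$ is a Mori dream space \cite{Gonzalez,HausenSuss}, so all nef line bundles on it are semiample. In higher rank, Gonz\'alez, Hering, Payne, and S\"u\ss{} showed that the Cox ring of $\PP(\Ecal)$ need not be finitely generated \cite{GHPS}. Di Rocco, Jabbusch, and Smith found an ample toric vector bundle that is not globally generated, and proved that nef toric vector bundles of rank at most $n$ on $\PP^n$ are globally generated \cite[Example~5.3 and Proposition~5.4]{DJS}. Further criteria and examples are due to N\o dland \cite{Nodland} and to George and Manon \cite{GeorgeManon}. Ample bundles are semiample, however, and a variety whose Cox ring is not finitely generated may well have only semiample nef divisors. To our knowledge, no nef toric vector bundle was known to fail to be semiample over any field.

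Over $\Fpbar$, nef line bundles are often semiample by Keel's theorem \cite{Keel}, though not always, as Totaro's examples on surfaces show \cite{Totaro}. It is a familiar fact that an infinite equivalence relation can obstruct the gluing of contractions \cite{Keel,Kollar}, and this is the obstruction we use. The ramification argument by which we detect it, Lemma~\ref{lem:PQ}, is of the kind used by Beals, Wetherell, and Zieve to study polynomials with a common composite \cite{BWZ}. What is new here is a way to place this obstruction inside a nef toric vector bundle.

\subsection{Outline of the construction}
It is enough to construct an equivariant coherent sheaf on a toric surface (Section~\ref{sec:sheaves}). We take a pencil of curves, with parameter $w$, whose member at infinity is supported on the toric boundary. Each base point gives a section of the pencil. We then consider polynomials in $w$ with locally regular coefficients that restrict to a polynomial $P(w)$ on one of these sections and to another polynomial $Q(w)$ on a second. We choose $P$ and $Q$ so that $k(P) \cap k(Q) = k$, which rules out a contraction.

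Such local functions can be continued along the boundary, but they do not close up when one has gone all the way around. The discrepancy can be moved next to any chosen fixed point. It is then a combination of monomials regular at that point, multiplied by another of our local functions. We assign torus weights from a large polygon to these functions. For each weight, we put the discrepancy at a fixed point whose monomials lead back into the polygon. In this way finitely many generators absorb one another's discrepancies, and they glue to a sheaf that is globally generated on each invariant curve. Section~\ref{sec:gluing} carries out the gluing and Section~\ref{sec:pencil} constructs the functions.

\section{Equivariant sheaves and invariant curves} \label{sec:sheaves}

Throughout, $k$ is an algebraically closed field, $T$ is the dense torus of $X$, and $M$ is its character lattice. We write $x^m \in k[M]$ for the monomial with exponent $m \in M$. We rely on the following results.

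\begin{theorem}[{\cite[Theorems~2.1 and~4.1]{HMP}}] \label{thm:HMP}
Let $\Ecal$ be a nonzero toric vector bundle on a complete toric variety.
\begin{enumerate}[label=(\roman*)]
\item \label{it:nef} $\Ecal$ is nef if and only if its restriction to every invariant curve is nef.
\item \label{it:section} If $\Ecal$ is nef then it has a nonzero global section.
\end{enumerate}
\end{theorem}

The second part is needed only in Proposition~\ref{prop:nonvanishing}. The first suggests a definition for sheaves.

\begin{definition}
A coherent sheaf $\Gcal$ on a complete toric variety is \emph{curvewise generated} if $\Gcal|_C$ is globally generated for every invariant curve $C$.
\end{definition}

Invariant curves are projective lines. A coherent sheaf on $\PP^1$ is globally generated if and only if it has no nonzero homomorphism to $\OO(-1)$. Since restriction is right exact, an extension of curvewise generated sheaves is curvewise generated.

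\begin{proposition} \label{prop:cover}
Let $X$ be a smooth projective toric variety. Every curvewise generated equivariant coherent sheaf $\Gcal$ on $X$ is a quotient of a nef toric vector bundle.
\end{proposition}

\begin{proof}
We use induction on the largest projective dimension $\delta$ of a stalk of $\Gcal$, which is finite because $X$ is smooth. If $\delta = 0$ then $\Gcal$ is itself a nef toric vector bundle, by Theorem~\ref{thm:HMP}~\ref{it:nef}.

Suppose that $\delta > 0$. For a sufficiently ample equivariant line bundle $A_0$, the toric vector bundle $\Fcal = H^0(\Gcal \otimes A_0) \otimes A_0^{-1}$ surjects equivariantly onto $\Gcal$. Let $\Kcal$ be the kernel. Its stalks have projective dimension less than $\delta$.

Choose an equivariant line bundle $A$ such that $A$ and $\Kcal \otimes A$ are both globally generated, and put $\mathcal B = H^0(A)^\vee \otimes A$. Evaluation of sections gives an equivariant, locally split injection $\OO_X \to \mathcal B$. Pushing out $\Kcal \to \Fcal$ along $\Kcal \to \Kcal \otimes \mathcal B$, we obtain an equivariant extension
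\begin{equation*}
0 \to \Kcal \otimes \mathcal B \to \Gcal' \to \Gcal \to 0 .
\end{equation*}
The sheaf $\Kcal \otimes \mathcal B$ is globally generated, so $\Gcal'$ is curvewise generated. Locally, $\Gcal'$ is the direct sum of $\Fcal$ and some copies of $\Kcal$. The inductive hypothesis therefore applies to $\Gcal'$.
\end{proof}

\section{Gluing on toric surfaces} \label{sec:gluing}

In this section and the next, $X$ is a smooth projective toric surface. We describe data on its affine charts from which one can build a curvewise generated equivariant sheaf. The data themselves are not required to be equivariant.

\subsection{Charts} \label{sec:charts}
Let $\rho_i$, for $i \in \ZZ/n$, be the primitive generators of the rays of the fan, in cyclic order, and let $D_i$ be the corresponding invariant curves. The cone spanned by $\rho_i$ and $\rho_{i+1}$ gives a chart
\begin{equation*}
U_i = \Spec R_i, \qquad R_i = k[y_i, z_i] \subset k[M],
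\end{equation*}
where the monomials $y_i$ and $z_i$ are local equations for $D_i$ and $D_{i+1}$, respectively. The coordinate ring of $U_i \cap U_{i+1}$ is $R_i[y_i^{-1}] = R_{i+1}[z_{i+1}^{-1}]$, and $D_{i+1}$ is contained in $U_i \cup U_{i+1}$.

Let $I_i \subset k[M]$ be the span of the $x^m$ with $\langle m, \rho_i \rangle > 0$. This is the ideal of $D_i$ on $U_{i-1} \cap U_i$. Thus
\begin{equation*}
I_i = y_i R_i[z_i^{-1}] \qquad\text{and}\qquad I_{i+1} = z_i R_i[y_i^{-1}] .
\end{equation*}

We also fix an ample divisor $H = \sum h_i D_i$ with all $h_i > 0$. To find one, take an ample invariant divisor whose polygon has an interior lattice point, and translate that point to the origin.

\subsection{Absorbing families}

\begin{definition} \label{def:absorbing}
A family of Laurent polynomials $t_i^a \in k[M]$, indexed by $a, i \in \ZZ/n$, is \emph{absorbing} if
\begin{enumerate}[label=(\roman*)]
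\item \label{it:away} $t_i^a - t_{i+1}^a \in I_{i+1}$ whenever $i \neq a$, and
\item \label{it:cut} $t_a^a - t_{a+1}^a \in z_a R_a \, t_a^b + I_{a+1}$ for all $a$ and $b$.
\end{enumerate}
\end{definition}

For fixed $a$, one should view $t_i^a$ as a function attached to $U_i$. Consecutive functions agree along the curve that their charts share, except on leaving $U_a$. There the difference is controlled by a multiple of any one of the $t_a^b$, with a coefficient that is regular on all of $U_a$.

\begin{theorem} \label{thm:gluing}
Let $(t_i^a)$ be an absorbing family. There is a curvewise generated equivariant coherent sheaf $\Gcal$ on $X$, together with an $\OO_X$-linear map $\varepsilon$ from $\Gcal$ to the sheaf of rational functions, such that
\begin{equation*}
\varepsilon \bigl( \Gcal(U_i) \bigr) = R_i + \sum_a R_i \, t_i^a \qquad \text{for all } i .
\end{equation*}
\end{theorem}

The map $\varepsilon$ will not be equivariant. We begin by selecting the weights of the generators of $\Gcal$.

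\begin{lemma} \label{lem:weights}
Let $\Lambda \subset M$ be a finite set. There are finite nonempty sets $\Omega_a \subset M$, for $a \in \ZZ/n$, with the following property. For every $a$ and every $u \in \Omega_a$ there is an index $b$ such that $u - m \in \Omega_b$ for all $m \in \Lambda$ with $x^m \in R_a$.
\end{lemma}

\begin{proof}
Choose $B \geq 0$ such that $|\langle m, \rho_j \rangle| \leq B$ for all $m \in \Lambda$ and all $j$. Since $H$ is ample, the inequalities $\langle u, \rho_j \rangle \leq h_j$ define a compact polygon $\Delta$ with one edge for each $j$, in cyclic order. Hence the continuous function
\begin{equation*}
u \longmapsto \max_b \, \min_{j \neq b, b+1} \bigl( h_j - \langle u, \rho_j \rangle \bigr)
\end{equation*}
is positive on $\Delta$, and has a positive minimum there. It follows that, for a large integer $N$, every $u \in N\Delta$ admits an index $b$ with
\begin{equation} \label{eq:margin}
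\langle u, \rho_j \rangle \leq N h_j - 2B \qquad \text{for all } j \neq b, b+1 .
\end{equation}
Take $N$ so large that, in addition, $N h_j \geq B$ for all $j$, and define
\begin{equation*}
\Omega_a = \bigl\{ u \in N\Delta \cap M \ \big| \ \langle u, \rho_j \rangle \leq N h_j - B \text{ for all } j \neq a, a+1 \bigr\} .
\end{equation*}
These sets are finite and contain $0$.

Let $u \in \Omega_a$, choose $b$ as in~\eqref{eq:margin}, and let $m \in \Lambda$ satisfy $x^m \in R_a$. Then $u - m$ lies in $N\Delta$. Indeed, the required inequality holds for $j = a, a+1$ because $\langle m, \rho_j \rangle \geq 0$, and for the other $j$ because $u \in \Omega_a$. Now~\eqref{eq:margin} shows that $u - m \in \Omega_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Using Definition~\ref{def:absorbing}~\ref{it:cut}, write
\begin{equation} \label{eq:absorb}
t_a^a - t_{a+1}^a = \alpha_{a,b} \, t_a^b + \beta_{a,b}, \qquad \alpha_{a,b} \in z_a R_a, \quad \beta_{a,b} \in I_{a+1} .
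\end{equation}
Let $\Lambda$ be a finite set that contains $0$ and all exponents occurring in the $\alpha_{a,b}$, in the $\beta_{a,b}$, and in the differences of Definition~\ref{def:absorbing}~\ref{it:away}. Let the $\Omega_a$ be as in Lemma~\ref{lem:weights}, and let $\Omega'$ be the set of all $u - m$ with $u \in \bigcup_a \Omega_a$ and $m \in \Lambda$.

Consider the $M$-graded vector space $K$ that has a copy of $k[M]$ in each degree. We write $c[u]$ for the element $c \in k[M]$ placed in degree $u$. We make $K$ into a graded $k[M]$-module by the rule
\begin{equation*}
x^m \cdot c[u] = (x^m c)[u+m] .
\end{equation*}
For a Laurent polynomial $\gamma = \sum \gamma_m x^m$ we then have
\begin{equation} \label{eq:shift}
(\gamma c)[u] = \sum_m \gamma_m \, x^m \cdot c[u-m] .
\end{equation}
Let $G_i \subset K$ be the graded $R_i$-submodule generated by the finitely many elements
\begin{equation} \label{eq:generators}
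1[u] \quad (u \in \Omega'), \qquad\qquad t_i^a[u] \quad (a \in \ZZ/n, \ u \in \Omega_a) .
\end{equation}

We claim that, for all $i$ and $a$ and all $u \in \Omega_a$,
\begin{equation} \label{eq:congruence}
t_i^a[u] - t_{i+1}^a[u] \in I_{i+1} \cdot G_i .
\end{equation}
If $i \neq a$, this follows from~\eqref{eq:shift} with $\gamma = t_i^a - t_{i+1}^a$ and $c = 1$. If $i = a$, take the index $b$ that Lemma~\ref{lem:weights} provides for $u$, and use~\eqref{eq:absorb}. The term $\beta_{a,b}[u]$ lies in $I_{a+1} \cdot G_a$ as in the previous case. By~\eqref{eq:shift}, the term $(\alpha_{a,b} t_a^b)[u]$ is a linear combination of elements $x^m \cdot t_a^b[u-m]$ with $m \in \Lambda$ and $x^m \in z_a R_a$. For such $m$ we have $u - m \in \Omega_b$, so $t_a^b[u-m]$ is one of the generators of $G_a$. This proves the claim.

Let $G_i'$ and $G_{i+1}'$ be the submodules of $K$ generated by $G_i$ and $G_{i+1}$ over the coordinate ring of $U_i \cap U_{i+1}$. By~\eqref{eq:congruence},
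\begin{equation*}
G_{i+1}' \subset G_i' \qquad\text{and}\qquad G_i' = G_{i+1}' + I_{i+1} \cdot G_i' .
\end{equation*}
The graded module $G_i'/G_{i+1}'$ is finitely generated, so $\langle u, \rho_{i+1} \rangle$ is bounded below on the degrees $u$ in which it is nonzero. Multiplication by $I_{i+1}$ strictly increases this quantity. Therefore $G_i' = G_{i+1}'$. Localizing further, we see that all the $G_i$ generate the same $k[M]$-submodule of $K$. Graded modules on the charts are the same as equivariant quasicoherent sheaves on them \cite{Perling}, so the $G_i$ glue to an equivariant coherent sheaf $\Gcal$ on $X$.

By~\eqref{eq:congruence} again, corresponding generators of $G_i$ and $G_{i+1}$ have the same restriction to $D_{i+1} \cap U_i \cap U_{i+1}$. They therefore glue to global sections of $\Gcal|_{D_{i+1}}$, and these sections generate. Hence $\Gcal$ is curvewise generated.

Finally, $c[u] \mapsto c$ is a $k[M]$-linear map $K \to k[M]$. It induces $\varepsilon$, whose image on $U_i$ can be read from~\eqref{eq:generators}.
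\end{proof}

\section{An absorbing family from a pencil} \label{sec:pencil}

\subsection{Two polynomials}
For an integer $d \geq 6$, consider the monic polynomials of degree $d$
\begin{equation} \label{eq:PQ}
\begin{aligned}
P(w) &= w(w-1)^2 + w^{d-3}(w-1)^3, \\
Q(w) &= w^2(w-1) + w^{d-3}(w-1)^3 .
\end{aligned}
\end{equation}
Their difference $Q - P = w(w-1)$ does not depend on $d$. This will allow us to choose $d$ late in the construction.

\begin{lemma} \label{lem:PQ}
In $k(w)$ we have $k(P) \cap k(Q) = k$.
\end{lemma}

\begin{proof}
At $w = 0$ and $w = 1$, the polynomial $P$ vanishes to orders $1$ and $2$, whereas $Q$ vanishes to orders $2$ and $1$. Suppose that $\eta \circ P = \eta' \circ Q$ for nonconstant maps $\eta, \eta' \colon \PP^1 \to \PP^1$, and let $e, e' \geq 1$ be their ramification indices at $0$. Ramification indices multiply under composition, in every characteristic. Comparing them at $w = 0$ gives $e = 2e'$, and at $w = 1$ gives $2e = e'$. This is a contradiction.
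\end{proof}

\subsection{Continuation along the boundary}
We keep the notation of Section~\ref{sec:charts}. Let $\mu_i = y_i^{h_i} z_i^{h_{i+1}}$ be the local equation of $H$ on $U_i$. The monomials $\mu_i^{-1}$ are the sections of $\OO_X(H)$ that correspond to the $n$ vertices of its polygon. From now on we put
\begin{equation*}
w = \sum_i \mu_i^{-1} \in k[M], \qquad f_i = \mu_i w \in R_i .
\end{equation*}
Then $f_i(y_i, 0) = 1 + y_i^{\ell}$, where $\ell = H \cdot D_{i+1} > 0$. In particular, $f_i(0,0) = 1$, so the ideals $(y_i)$ and $(f_i, z_i)$ of $R_i$ are comaximal. For every positive integer $N$ we may therefore choose $e_{i,N} \in R_i$ with
\begin{equation} \label{eq:unity}
e_{i,N} \in (f_i, z_i)^N \qquad\text{and}\qquad 1 - e_{i,N} \in (y_i^N) .
\end{equation}
Set $r_0 = w(w-1)$, and $r_i = 0$ for $i \neq 0$. For $c \in k[M]$, define
\begin{equation*}
\Phi_{i,N}(c) = r_i + e_{i,N} \, (c - r_i) .
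\end{equation*}

\begin{lemma} \label{lem:continue}
Suppose that $c$ lies in $R_{i-1}[w]$ or in $R_i[w]$. For all sufficiently large $N$,
\begin{equation*}
\Phi_{i,N}(c) - c \in I_i \qquad\text{and}\qquad \Phi_{i,N}(c) - r_i \in z_i R_i[w] .
\end{equation*}
In particular, $\Phi_{i,N}(c) \in R_i[w]$.
\end{lemma}

\begin{proof}
The first difference is $(1 - e_{i,N})(r_i - c)$. It lies in $y_i^N R_i \, (r_i - c)$, hence in $I_i$ for large $N$.

For the second, note that $f_i = \mu_i w$ lies in $z_i R_i[w]$, because $h_{i+1} > 0$. Thus $e_{i,N} \in z_i^N R_i[w]$. On the other hand, $R_{i-1} \subset R_i[z_i^{-1}]$, so $c - r_i \in R_i[w][z_i^{-1}]$. The product $e_{i,N}(c - r_i)$ therefore lies in $z_i R_i[w]$ for large $N$.
\end{proof}

We write $R_i[w]_{<d}$ for the $R_i$-submodule of $k[M]$ generated by $1, w, \ldots, w^{d-1}$. Since $\mu_i^d w^j = \mu_i^{d-j} f_i^j$, we have
\begin{equation} \label{eq:clear}
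\mu_i^d \, R_i[w]_{<d} \subset z_i R_i .
\end{equation}

\begin{proposition} \label{prop:family}
There are an integer $d \geq 6$ and an absorbing family $(t_i^a)$ such that, with $P$ as in~\eqref{eq:PQ}, the following hold for all $a$ and $i$:
\begin{enumerate}[label=(\alph*)]
\item \label{it:monic} $t_i^a \in w^d + R_i[w]_{<d}$;
\item \label{it:restrict} $t_i^a - P(w) - r_i \in z_i R_i[w]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a$. Starting from $r_a \in R_a[w]$, apply Lemma~\ref{lem:continue} successively for $i = a+1, a+2, \ldots, a+n$, each time to the result of the previous step. Call the results
\begin{equation*}
c_{a+1}^a, \ c_{a+2}^a, \ \ldots, \ c_{a+n-1}^a, \ \tilde c^{\,a} .
\end{equation*}
The last of these belongs to the chart $U_{a+n} = U_a$. Do this for every $a$. Then choose $d \geq 6$ so large that $c_i^a \in R_i[w]_{<d}$ for all $i \neq a$, and $\tilde c^{\,a} \in R_a[w]_{<d}$ for all $a$.

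With $d$ fixed, we apply the lemma once more on the last chart. Put $s_a = \tilde c^{\,a} - r_a$ and $\kappa_a = d h_{a+1}$, and define
\begin{equation*}
c_a^a = \Phi_{a,N}(\tilde c^{\,a}) = r_a + e_{a,N} \, s_a ,
\end{equation*}
where $N$ is large enough for Lemma~\ref{lem:continue} and $N \geq (d+1)\kappa_a$. Since $e_{a,N} \in R_a$, we still have $c_a^a \in R_a[w]_{<d}$. By construction,
\begin{equation} \label{eq:chain}
\begin{aligned}
c_i^a - r_i &\in z_i R_i[w] && \text{for all } i, \\
c_i^a - c_{i+1}^a &\in I_{i+1} && \text{for } i \neq a, \\
r_a - c_{a+1}^a &\in I_{a+1} .
\end{aligned}
\end{equation}
Set $t_i^a = P(w) + c_i^a$. Then~\ref{it:monic}, \ref{it:restrict}, and Definition~\ref{def:absorbing}~\ref{it:away} all hold.

It remains to verify Definition~\ref{def:absorbing}~\ref{it:cut}. Fix $a$ and $b$, and omit the subscript $a$ from $R_a$, $y_a$, $z_a$, $f_a$, $\mu_a$, $s_a$, and $\kappa_a$. We have
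\begin{equation*}
t_a^a - t_{a+1}^a = e_{a,N} \, s + (r_a - c_{a+1}^a),
\end{equation*}
and the last term lies in $I_{a+1}$ by~\eqref{eq:chain}. So we need only consider $e_{a,N} \, s$.

Let $F = \mu^d t_a^b$. By~\ref{it:monic} and~\eqref{eq:clear}, $F$ lies in $R$ and $f^d - F \in zR$. Taking $\kappa$-th powers shows that $f^{d\kappa} \in (F, z^\kappa)$. As $N \geq d\kappa + \kappa$, it follows that
\begin{equation*}
e_{a,N} \in (f,z)^N \subset (f^{d\kappa}, z^\kappa) \subset (F, z^\kappa) .
\end{equation*}
Write $e_{a,N} = \alpha F + \beta z^\kappa$ with $\alpha, \beta \in R$. Using $z^\kappa = y^{-d h_a} \mu^d$, we get
\begin{equation*}
e_{a,N} \, s = \alpha \, (\mu^d s) \, t_a^b + \beta \, y^{-d h_a} (\mu^d s) .
\end{equation*}
By~\eqref{eq:clear}, $\mu^d s \in zR$. Hence the first summand lies in $zR \, t_a^b$, and the second lies in $zR[y^{-1}] = I_{a+1}$.
\end{proof}

\section{Failure of semiampleness} \label{sec:failure}

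\subsection{Proof of the main theorem} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a two-dimensional orbit closure $S \subset X$. It is a smooth projective toric surface, whose torus is a quotient of $T$. We use the notation of Sections~\ref{sec:gluing} and~\ref{sec:pencil} for $S$. Let $\Gcal$ and $\varepsilon$ be the sheaf and the map that Theorem~\ref{thm:gluing} associates with the family of Proposition~\ref{prop:family}.

Regard $\Gcal$ as a $T$-equivariant sheaf on $X$. Its restriction to an invariant curve not contained in $S$ has finite support, so $\Gcal$ is curvewise generated on $X$ as well. Proposition~\ref{prop:cover} gives a nef toric vector bundle $\Ecal$ on $X$ and a surjection $\Ecal \to \Gcal$. We show that $\Ecal$ has the asserted property.

Let $Y \subset S \times \PP^1$ be the closure of the graph of $w$, with projections $g \colon Y \to S$ and $w \colon Y \to \PP^1$. Since $f_i$ and $\mu_i$ are coprime, $Y$ is defined over $U_i$ by the equation $\lambda_0 f_i = \lambda_1 \mu_i$, where $w = \lambda_1/\lambda_0$. The fibers of $w$ are the members of a pencil in the ample linear system $|H|$, so they are connected curves.

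Let $L = w^\ast \OO_{\PP^1}(d \cdot \infty)$, viewed as a sheaf of rational functions. By Proposition~\ref{prop:family}~\ref{it:monic}, the functions $1$ and $t_i^a$ are sections of $L$ over $g^{-1} U_i$. The first generates $L$ where $w \neq \infty$, and the others generate $L$ where $w = \infty$. Hence $\varepsilon$ induces a surjection $g^\ast \Gcal \to L$. Composing with $\Ecal \to \Gcal$, we obtain a morphism
\begin{equation*}
\varphi \colon Y \to \PP(\Ecal), \qquad \varphi^\ast \OO_{\PP(\Ecal)}(1) \simeq L .
\end{equation*}

For $i = 0, 1$, choose a point $p_i \in U_i$ at which $z_i = f_i = 0$. This is possible because $f_i(y_i, 0)$ is not constant. The curve $\Gamma_i = \{p_i\} \times \PP^1$ lies in $Y$, and we identify it with $\PP^1$ by means of $w$. By Proposition~\ref{prop:family}~\ref{it:restrict}, every $t_i^a$ restricts on $\Gamma_i$ to $P + r_i$. Thus $\varphi$ is given on $\Gamma_0$ by the linear system spanned by $1$ and $Q$, and on $\Gamma_1$ by the one spanned by $1$ and $P$. In other words,
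\begin{equation} \label{eq:lines}
\varphi|_{\Gamma_0} = \iota_0 \circ Q, \qquad \varphi|_{\Gamma_1} = \iota_1 \circ P,
\end{equation}
where $\iota_i$ embeds $\PP^1$ as a line in the fiber of $\PP(\Ecal)$ over $p_i$.

Now let $\psi \colon \PP(\Ecal) \to Z$ be a morphism to a separated algebraic space of finite type that contracts all curves of degree zero. The fibers of $w$ are connected and $L$ is trivial on them, so $\psi \circ \varphi$ sends each of them to a point. The restrictions of $\psi \circ \varphi$ to $\Gamma_0$ and $\Gamma_1$ therefore agree on closed points, and hence agree as morphisms from $\PP^1$. By~\eqref{eq:lines}, this common morphism is
\begin{equation*}
\theta = \psi \circ \iota_0 \circ Q = \psi \circ \iota_1 \circ P .
\end{equation*}
If $\theta$ were not constant, its image would be an integral algebraic space of dimension one. The function field of that image would pull back into $k(P) \cap k(Q)$, contrary to Lemma~\ref{lem:PQ}. So $\theta$ is constant, and $\psi$ contracts the line $\iota_0(\PP^1)$.
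\end{proof}

A line in a fiber has degree one, so $\Ecal$ is not semiample. This also completes the proof of Theorem~\ref{thm:A}.

\subsection{Section rings}
We deduce Corollary~\ref{cor:C} by the direct sum construction familiar from Zariski's example; compare \cite[\S 2.3]{Lazarsfeld}.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\Ecal$ be as in Theorem~\ref{thm:B}, let $A$ be an ample equivariant line bundle on $X$, and put $\Fcal = \Ecal \oplus A$. This bundle is nef. For any nef bundle on $X$ and any $a, b > 0$, the line bundle $\OO(a) \otimes A^b$ on its projectivization is ample. Indeed, $\OO(1) \otimes A^{c}$ is ample for large $c$, and $\OO(a) \otimes A^b$ is numerically the sum of a small positive multiple of it and a nef class.

The inclusion $A \subset \Fcal$ gives a nonzero section of $\OO_{\PP(\Fcal)}(1) \otimes A^{-1}$. Thus $\OO_{\PP(\Fcal)}(2)$ is the product of an ample line bundle and an effective one, and $\Fcal$ is big.

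The section ring of $\Fcal$ is the bigraded ring
\begin{equation*}
\bigoplus_{a, b \geq 0} H^0 \bigl( \PP(\Ecal), \OO(a) \otimes A^b \bigr) .
\end{equation*}
Since $\Ecal$ is not semiample, there is a point $q \in \PP(\Ecal)$ at which all elements of bidegree $(a, 0)$ with $a > 0$ vanish. Suppose that the ring has finitely many bihomogeneous generators, and choose $C > 0$ such that $a \leq Cb$ for each generator with $b > 0$. A monomial in the generators whose bidegree satisfies $a > Cb$ must involve a generator with $b = 0$ and $a > 0$, so it vanishes at $q$. Then, for $a > Cb > 0$, every power of the ample line bundle $\OO(a) \otimes A^b$ has $q$ as a base point, which is absurd.
\end{proof}

\subsection{The limits of simpler constructions}
We end by justifying the claims made in the introduction about the characteristic. None of this was used above.

The first example adapts the classical argument for Atiyah's nonsplit extension on an elliptic curve; compare \cite[Example~1.7]{DPS}.

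\begin{example} \label{ex:three}
Assume that $k$ has characteristic zero. On $\PP^2$, let $\Fcal$ be the cokernel of the map $\OO(-3) \to \OO^{\oplus 3}$ given by the cubes of the homogeneous coordinates. It is a globally generated toric vector bundle of rank two, and $H^1(\Fcal) \simeq H^2(\OO(-3))$ is one-dimensional. The nonsplit extension
\begin{equation*}
0 \to \Fcal \to \Ecal \xrightarrow{\ q\ } \OO \to 0
\end{equation*}
is therefore equivariant for a suitable linearization of $\OO$, and $\Ecal$ is nef.

Suppose that a section $s$ of $\Sym^m \Ecal$, with $m > 0$, maps to $1 \in H^0(\OO)$. Apply to $s$ the homomorphism
\begin{equation*}
\Sym^m \Ecal \to \Ecal, \qquad v_1 \cdots v_m \longmapsto \frac1m \sum_i v_i \prod_{j \neq i} q(v_j) .
\end{equation*}
The result splits the extension, which is impossible. Hence all sections of $\OO_{\PP(\Ecal)}(m)$ vanish along $\PP(\OO) \subset \PP(\Ecal)$, and $\Ecal$ is not semiample. By \cite{Gonzalez,HausenSuss}, the rank cannot be lowered.
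\end{example}

For the next statement we use a theorem of Bhatt \cite[Proposition~7.2]{Bhatt}: if $L$ is a semiample line bundle on a proper variety $Y$ of positive characteristic and $i > 0$, then there is a finite surjection $\pi \colon Y' \to Y$ such that $H^i(Y, L) \to H^i(Y', \pi^\ast L)$ is zero.

\begin{proposition} \label{prop:charp}
Assume that $k$ has positive characteristic. Let $\Ecal$ be a vector bundle on a normal projective variety, with a filtration $0 = \Ecal_0 \subset \cdots \subset \Ecal_r = \Ecal$ by coherent subsheaves whose successive quotients are globally generated. Then $\Ecal$ is semiample.
\end{proposition}

\begin{proof}
Given an alteration $Y \to \PP(\Ecal)$, let $L$ be the pullback of $\OO(1)$, and let $L_j \subset L$ be the image of the pullback of $\Ecal_j$. We show by induction on $j$ that $L_j$ is globally generated for some $Y$. This property persists under further alterations.

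Suppose it holds for $j$. After a blowup we may assume that $L_j$ is zero or invertible. The sections of $\Ecal_{j+1}/\Ecal_j$ induce sections that generate $L_{j+1}/L_j$. The obstructions to lifting them to $L_{j+1}$ lie in $H^1(Y, L_j)$, so by Bhatt's theorem they vanish on a finite cover. On an irreducible component of that cover dominating $Y$, the sheaf $L_{j+1}$ is globally generated.

For $j = r$ we find that $L$ is globally generated. By Stein factorization, we may take $Y$ to be finite over the normal variety $\PP(\Ecal)$. Given a point $q$ of $\PP(\Ecal)$, choose a section of $L$ that vanishes at no point over $q$. Its norm is a section of a positive power of $\OO(1)$ that does not vanish at $q$.
\end{proof}

\begin{proposition} \label{prop:nonvanishing}
Let $\Ecal$ be a nef toric vector bundle on a projective toric variety $X$, and let $\varphi \colon Y \to \PP(\Ecal)$ be a morphism from a normal projective variety. Then $L = \varphi^\ast \OO(1)$ has a nonzero section.
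\end{proposition}

\begin{proof}
After replacing $X$ by an orbit closure, and $T$ by a subtorus complementary to the stabilizer of that orbit, we may assume that the generic point of $Y$ maps to $T$. Let $V$ be the space of invariant sections of $\Ecal|_T$. Let $V_0 \subsetneq V$ consist of those that induce the zero rational section of $L$.

Let $\Kcal \subset \Ecal$ be the saturated subsheaf spanned generically by $V_0$. On a suitable toric modification $X'$ of $X$, the pullback of $\Ecal/\Kcal$ modulo torsion is a nonzero toric vector bundle $\Ecal'$. It is a quotient of the pullback of $\Ecal$, hence nef. Since $Y$ is normal, replacing it by a modification does not change $H^0(Y, L)$, so we may assume that $Y$ maps to $X'$. Then $L$ is a quotient of the pullback of $\Ecal'$.

By Theorem~\ref{thm:HMP}~\ref{it:section}, $\Ecal'$ has a nonzero section, and therefore one that is an eigenvector for $T$. Such a section has the form $x^u v$ with $0 \neq v \in V/V_0$. Its image in $H^0(Y, L)$ is nonzero, by the definition of $V_0$.
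\end{proof}

\begin{remark}
The bundles in Theorem~\ref{thm:B} have very large rank, and we have made no attempt to control it. We do not know the least rank of a nef toric vector bundle over $\Fpbar$ that is not semiample.
\end{remark}

\end{document}
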